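\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[all,cmtip]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\infty\mathrm{Cat}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bDelta}{\mathbf{\Delta}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mor}{\mathrm{Mor}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{\textsc{A Short Proof of the Oriented Street--Roberts Conjecture}}
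\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gepner and Heine identified $(\infty,\infty)$-categories with the presheaves on any dense family of oriented polytopes which satisfy three Segal conditions. We give a short proof that uses neither the pasting theorem nor retractions of polytopes onto objects of $\Theta$. The top cell of an oriented polytope cannot be whiskered, so it is attached by a pushout already in presheaves on $\Theta$. We also obtain the density of the orientals and of the cubes together, from one pair of explicit chain maps.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Higher categories as presheaves}

The aim of this paper is a short proof of the theorem of Gepner and Heine \cite{GH} that $\infty$-categories\footnote{As in \cite{GH}, an $\infty$-category is an $(\infty,\infty)$-category, not assumed univalent.} are sheaves on oriented polytopes.

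A small full subcategory $\mO\subset\Cat$ determines a nerve functor to presheaves of spaces,
\[
\N:\Cat\to\mP(\mO),\qquad \N(C)=\Map(-,C)|_{\mO}.
\]
The subcategory is \emph{dense} if $\N$ is fully faithful. A description of the image of $\N$ is then a presentation of $\Cat$.

If one takes Street's orientals \cite{Street} with only the simplicial operators between them, the resulting nerve is not fully faithful. The Street--Roberts conjecture repairs this by marking simplices. It was proved by Verity \cite{Verity} for strict $\infty$-categories and by Loubaton \cite{Loubaton} for weak ones. The oriented version uses no markings and keeps all functors between the orientals. It applies to other shapes as well.

\subsection{Oriented polytopes}

Following \cite[\S3.1]{GH}, a \emph{family of oriented polytopes} is a full subcategory $\mO=\{\mO^n\}_{n\geq0}$ of Steiner $\infty$-categories (\S\ref{sec:steiner}) with these properties.
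\begin{enumerate}
\item[(P1)] $\mO^n$ is an $n$-category with exactly one non-invertible $n$-cell, its \emph{top cell} $\bD^n\to\mO^n$.
\item[(P2)] The boundary $\partial\mO^n:=\iota_{n-1}\mO^n$ is the colimit in $\Cat$ of the $\mO^m$, taken over the atomic inclusions $\mO^m\rightarrowtail\mO^n$ with $m<n$.
\item[(P3)] The cell complex formed by the atoms of $\mO^n$ is a polytope with its decomposition into faces.
\end{enumerate}

\subsection{Main results}

Define presheaves $\partial\N(\bD^n)$, with their evident maps to $\N(\partial\bD^n)$, by
\[
\partial\N(\bD^0)=\emptyset,\qquad
\partial\N(\bD^{n+1})=\N(\bD^n)\amalg_{\partial\N(\bD^n)}\N(\bD^n).
\]
The main theorem of \cite{GH} is the following.

\begin{theorem}\label{thm:main}
Let $\mO$ be a dense family of oriented polytopes. Then $\N:\Cat\to\mP(\mO)$ is a fully faithful right adjoint. A presheaf lies in its essential image if and only if it is local for all of the following maps.
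\begin{enumerate}
\item[\textup{(1)}] The boundary decompositions
$\colim_{\mO^m\rightarrowtail\mO^n,\ m<n}\N(\mO^m)\to\N(\partial\mO^n)$.
\item[\textup{(2)}] The top cell decompositions
$\N(\bD^n)\amalg_{\partial\N(\bD^n)}\N(\partial\mO^n)\to\N(\mO^n)$.
\item[\textup{(3)}] The globular decompositions
\[
\N(\bD^{i_0})\amalg_{\N(\bD^{j_1})}\cdots\amalg_{\N(\bD^{j_n})}\N(\bD^{i_n})
\to\N\bigl(\bD^{i_0}\amalg_{\bD^{j_1}}\cdots\amalg_{\bD^{j_n}}\bD^{i_n}\bigr),
\]
formed along monomorphisms $\bD^{i_{\ell-1}}\leftarrowtail\bD^{j_\ell}\rightarrowtail\bD^{i_\ell}$.
\end{enumerate}
An $\infty$-category is univalent if and only if its nerve is also local for $\N(S^nJ)\to\N(\bD^n)$ for all $n\geq0$, where $J$ is the free isomorphism.\footnote{The target is printed as $\ast$ in \cite[\S3.2]{GH}. We read it as the nerve of $S^n(\ast)$, in agreement with \cite[\S3.6]{GH}. The univalent category $\bD^1$ is not local for $SJ\to\ast$.}
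\end{theorem}

The whole proof is contained in \S\ref{sec:steiner}, \S\ref{sec:top} and \S\ref{sec:nerve}. It rests on two observations.

First, whiskering the top cell by a non-identity arrow would produce a second non-invertible $n$-cell, which (P1) forbids. It follows that every functor from an object of $\Theta$ to $\mO^n$ factors through $\partial\mO^n$ or through $\bD^n$. So the top cell decomposition is a union of set-valued presheaves.

Second, a presheaf $X$ on $\mO$ can be evaluated on any $\infty$-category $A$ by the formula $\Map(\N(A),X)$. Evaluation on $\Theta$ gives the $\infty$-category whose nerve is $X$. No relation between the shapes in $\Theta$ and those in $\mO$ is needed for this.

We also reprove the results of \cite{GH} which supply the examples.

\begin{theorem}\label{thm:examples}
The orientals $\bDelta^n$ and the oriented cubes $\square^n$ are dense families of oriented polytopes. Every object of $\Theta$ is a retract of an oriental and of an oriented cube, and $\bDelta^n$ is a retract of $\square^n$.
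\end{theorem}

Density follows from a single induction step: for $\alpha,\beta\in\Theta$, the object $\alpha\vee S\beta$ is a retract of both the cylinder and the cone on the smaller object $\alpha\vee\beta$. Campion's pasting theorem is used once, to check (P2) for these two families, as it is in \cite{GH}. In Theorem~\ref{thm:main} that axiom is a hypothesis.

\subsection{Relation to other work}

The proof of Theorem~\ref{thm:main} in \cite{GH} has two substantial inputs. The top cell decomposition is deduced from Campion's pasting theorem \cite{CampionPasting}, which Chanavat has since extended \cite{Chanavat}. The passage from $\mO$ to $\Theta$ uses an embedding of $\Theta$ into the idempotent completion of $\mO$, constructed in \cite[\S\S2.7--2.8]{GH} for orientals and cubes. Our proof needs neither input. Its final induction on dimension is that of \cite{GH}, and has a precedent in \cite{CampionGray}. The formula $\Map(\N(A),X)$ is the usual right Kan extension, and Steiner uses its strict analogue in \cite{SteinerNerves}.

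Steiner proved that the objects of $\Theta$ are retracts of orientals by constructing idempotents on the chain complexes of simplices \cite[\S\S8--11]{SteinerNerves}. Campion proved the statement for cubes, with separate inductions for wedges and for suspensions \cite{CampionCubes}. Gepner and Heine follow this strategy for the orientals, passing through the retraction of $\square^n$ onto $\bDelta^n$. Masuda gives splittings at the chain level \cite[\S A.3]{Masuda}. Proposition~\ref{prop:step} below replaces the separate wedge and suspension arguments, and does not use the retraction of cubes onto orientals. The positive homotopies in its proof are standard \cite{AM}, and the contraction of an oriental onto a vertex is studied in \cite{ALM}.

We do not treat the results of \cite{GH} on orthoplexes, complicial spaces or joins.

\subsection{Notation and terminology}

\begin{enumerate}
\item[(1)] The suspension $SB$ of a strict $\infty$-category $B$ has objects $0,1$, with $\Mor(0,1)=B$, with $\Mor(1,0)=\emptyset$, and with terminal endomorphism categories. We put $\bD^n=S^n(\ast)$ and $\partial\bD^n=S^n(\emptyset)$.
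\item[(2)] Joyal's category $\Theta$ is the full subcategory of strict $\infty$-categories whose objects are given inductively by $\theta=S\theta_1\vee\cdots\vee S\theta_m$ with $m\geq0$. The wedge glues the last object of each summand to the first object of the next. These objects are also the globular sums, in which a sequence of disks is glued target to source.
\item[(3)] We use the standard model of $\Cat$ as the reflective subcategory of $\mP(\Theta)$ consisting of the \emph{Segal} presheaves, those which take globular sums to limits \cite{Rezk,AF}. The set-valued Segal presheaves are the strict $\infty$-categories. The agreement with iterated enrichment is \cite[Corollary 4.2]{Haugseng} and \cite[Corollary 5.6.1]{Hinich} in each finite dimension, and passes to the limit.
\item[(4)] For strict $C$, the subcategory $\iota_nC$ consists of the cells of dimension at most $n$ and their identities, and $\iota_{-1}C=\emptyset$. An $n$-cell is an \emph{identity} if it is the identity of an $(n-1)$-cell. Objects count as non-identity, non-invertible $0$-cells.
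\item[(5)] An $\infty$-category is \emph{univalent} if it and all its iterated morphism $\infty$-categories are local for $J\to\ast$.
\end{enumerate}

\section{The geometry of strict $\infty$-categories}

\subsection{Steiner $\infty$-categories}\label{sec:steiner}

We recall the definitions from \cite{Steiner}. A \emph{complex} is a non-negatively graded chain complex $A$ of free abelian groups, with a chosen basis and an augmentation $\epsilon$. We extend $\epsilon$ by zero to positive degrees. A chain is \emph{positive} if it is a sum, possibly empty, of basis elements. A \emph{map} of complexes is a chain map preserving $\epsilon$ and positive chains. We write $dz=d^+z-d^-z$, where $d^\pm z$ are positive and have no common term.

\begin{definition}
A complex is a \emph{Steiner complex} if $\epsilon(d^-)^pb=\epsilon(d^+)^pb=1$ for each basis element $b$ of degree $p$, and the basis has a partial order in which each $b$ lies after the terms of $d^-b$ and before the terms of $d^+b$.
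\end{definition}

A complex $A$ determines a strict $\infty$-category $\nu A$. An $n$-cell is a table $x=(x_j^-,x_j^+)_{j\geq0}$ of positive $j$-chains, zero for $j>n$, such that
\[
\epsilon x_0^\pm=1,\qquad dx_{j+1}^\pm=x_j^+-x_j^-.
\]
Its \emph{top entry} is $x_n:=x_n^-=x_n^+$. For $n\geq1$, its source and target have top entries $x_{n-1}^-$ and $x_{n-1}^+$, and it is an identity exactly when $x_n=0$. Top entries add under every composition of $n$-cells.

A \emph{Steiner $\infty$-category} is one of the form $\nu A$ for a Steiner complex $A$. A basis element $b$ of degree $p$ gives a $p$-cell with entries $(d^\pm)^{p-j}b$, called an \emph{atom}. An \emph{atomic inclusion} is a monomorphism which sends atoms to atoms.

\begin{definition}
A strict $\infty$-category is \emph{directed} if the following hold for all $n\geq1$.
\begin{enumerate}
\item[(D1)] An $n$-cell whose source and target agree is an identity.
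\item[(D2)] If a composite of two $n$-cells, along a boundary of any dimension, is an identity, then both are identities.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:directed}
Let $C$ be directed. Then every $\Mor_C(a,b)$ is directed. By (D1) and induction on the dimension of cells, every $\Mor_C(a,a)$ is terminal. By (D2), every invertible cell is an identity.
\end{remark}

\begin{lemma}\label{lem:cycles}
In a Steiner complex, every positive cycle of positive degree is zero. Consequently every Steiner $\infty$-category is directed.
\end{lemma}

\begin{proof}
Suppose that $z\neq0$ is such a cycle, and let $b$ be a minimal term of $z$. The condition on $\epsilon$ gives $d^-b\neq0$, so choose a term $a$ of $d^-b$. Since $dz=0$, the element $a$ is also a term of $d^+b'$ for some term $b'$ of $z$. Then $b'<a<b$, a contradiction.

The top entry of a cell with equal source and target is a positive cycle, which proves (D1). Top entries are positive and additive, which proves (D2).
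\end{proof}

\subsection{The top cell decomposition}\label{sec:top}

Let $\theta=S\theta_1\vee\cdots\vee S\theta_m$. A functor from $\theta$ to a strict $\infty$-category $C$ consists of
\begin{equation}\label{eq:functor}
\text{objects }c_0,\dots,c_m\quad\text{and functors }f_i:\theta_i\to\Mor_C(c_{i-1},c_i).
\end{equation}
In particular,
\[
(SB)(\theta)=\{0,1\}\amalg B(\theta_1)\amalg\cdots\amalg B(\theta_m).
\]
This formula extends $S$ to a colimit-preserving functor $\mP(\Theta)\to\mP(\Theta)_{\partial\bD^1/}$, whose right adjoint is $\Mor$. Hence $S$ preserves pushouts in $\mP(\Theta)$. Suspending $\partial\bD^1=\bD^0\amalg\bD^0$ repeatedly gives
\begin{equation}\label{eq:sphere}
\partial\bD^{n+1}\simeq\bD^n\amalg_{\partial\bD^n}\bD^n
\end{equation}
in $\mP(\Theta)$, and therefore also in the full subcategory $\Cat$.

\begin{proposition}\label{prop:top}
Let $C$ be a directed strict $n$-category with exactly one non-identity $n$-cell $x$, and put $\partial C=\iota_{n-1}C$. Then $x$ induces an equivalence
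\[
\bD^n\amalg_{\partial\bD^n}\partial C\simeq C
\]
in $\mP(\Theta)$, and therefore in $\Cat$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $C=\bD^0$ and $\partial C=\emptyset$.

Let $n>0$, let $a$ and $b$ be the source and target objects of $x$, and put $M=\Mor_C(a,b)$. Endomorphism categories are terminal, so $a\neq b$ and $SM$ is a subcategory of $C$. The $(n-1)$-category $M$ is directed, and $x$ is its only non-identity $(n-1)$-cell. Consider the diagram
\[
\xymatrix{
\partial\bD^n\ar[r]\ar[d]&S(\partial M)\ar[r]\ar[d]&\partial C\ar[d]\\
\bD^n\ar[r]&SM\ar[r]&C.}
\]
The left square is a pushout by induction, since $S$ preserves pushouts. The right square consists of subpresheaves of the set-valued presheaf $C$, and $S(\partial M)=SM\cap\partial C$. A pushout of sets along an injection is a pushout of spaces. So it remains to show that every functor $f:\theta\to C$ factors through $\partial C$ or through $SM$.

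Write $f$ as in \eqref{eq:functor}. If no pair $(c_{i-1},c_i)$ equals $(a,b)$, then no $f_i$ meets $x$, and $f$ factors through $\partial C$. Suppose that $(c_{i-1},c_i)=(a,b)$. For $j<i$, the functor $f$ provides a $1$-cell $c_j\to a$. Whiskering $x$ with it gives an $n$-cell with source object $c_j$, which by (D2) is not an identity. This cell must be $x$, so $c_j=a$. In the same way $c_j=b$ for $j\geq i$. Every $f_j$ with $j\neq i$ therefore lands in a terminal endomorphism category, and $f$ factors through $SM$.
\end{proof}

\subsection{Thetas are retracts of orientals and cubes}

This subsection and the next are needed only for Theorem~\ref{thm:examples}. All complexes in them are Steiner complexes. For a vertex $v$, we also write $v$ for the \emph{constant} map $a\mapsto\epsilon(a)v$.

\begin{notation}
For a homomorphism $h:A\to B$ of degree one, put
\[
(\delta h)(a)=(-1)^{|a|}(dh-hd)(a).
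\]
A \emph{homotopy} $h:f\Rightarrow g$ between maps $f,g:A\to B$ is such a homomorphism which preserves positive chains and satisfies $\delta h=g-f$. The operator $\delta$ is additive and commutes with composition by maps on either side. In particular, homotopies $f\Rightarrow g$ and $g\Rightarrow g'$ add up to a homotopy $f\Rightarrow g'$.
\end{notation}

\begin{notation}
Let $I$ be the cellular complex of an interval. Three complexes classify homotopies out of $A$.
\begin{enumerate}
\item[(1)] The \emph{cylinder} is $A\otimes I=i_0A\oplus\chi A\oplus i_1A$, with differential determined by $\chi:i_0\Rightarrow i_1$. A map out of it is a homotopy $f\Rightarrow g$.
\item[(2)] The \emph{cone} is $A\star\bZ=A\oplus\chi A\oplus\bZ v$. It is the quotient $p:A\otimes I\to A\star\bZ$ collapsing $i_1A$ to the vertex $v$. A map out of it is a homotopy $f\Rightarrow g$ with $g$ constant.
\item[(3)] The \emph{suspension} is $SA=\bZ u_0\oplus\sigma A\oplus\bZ u_1$, with $\sigma:u_0\Rightarrow u_1$. A map out of it is a homotopy between constant maps.
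\end{enumerate}
\end{notation}

Applying $\nu$ to the $n$-fold cylinder and the $n$-fold cone on $\bZ$ gives $\square^n$ and $\bDelta^n$. These two complexes are the cellular complexes of the cube and the simplex, and they are Steiner complexes \cite[Examples 3.8 and 3.10]{Steiner}. Every $\theta\in\Theta$ is $\nu$ of a Steiner complex $\lambda\theta$, built from $\bZ$ by the same suspensions and wedges as $\theta$ \cite{SteinerSimple}. We write $\bot$ and $\top$ for its first and last vertices.

\begin{notation}
For a wedge $A\vee B$ with wedge vertex $w$, let $\pi_A$ and $\pi_B$ be the projections onto $A$ and $B$ which collapse the other summand to $w$. As endomorphisms of $A\vee B$ they satisfy $\pi_A+\pi_B=\id+w$.
\end{notation}

\begin{lemma}\label{lem:contract}
For every $\theta\in\Theta$, the complex $\lambda\theta$ has homotopies $k:\bot\Rightarrow\id$ and $l:\id\Rightarrow\top$.
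\end{lemma}

\begin{proof}
On $\bZ$ take $k=l=0$. On $A\vee B$ take $k=k_A\pi_A+k_B\pi_B$ and $l=l_A\pi_A+l_B\pi_B$. Then
\[
\delta k=(\pi_A-\bot)+(\pi_B-w)=\id-\bot,\qquad
\delta l=(w-\pi_A)+(\top-\pi_B)=\top-\id.
\]
On $SA$ take
\[
k(u_0)=0,\quad k(u_1)=\sigma\top_A,\quad k\sigma=\sigma l_A;\qquad
l(u_0)=\sigma\bot_A,\quad l(u_1)=0,\quad l\sigma=\sigma k_A.
\]
We have $d\sigma a=\sigma da+\epsilon(a)(u_1-u_0)$. This gives the required identities on $u_0$ and $u_1$, and also
\begin{align*}
(\delta k)(\sigma a)&=-\sigma(\delta l_A)(a)+\epsilon(a)\sigma\top_A=\sigma a,\\
(\delta l)(\sigma a)&=-\sigma(\delta k_A)(a)-\epsilon(a)\sigma\bot_A=-\sigma a.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{prop:step}
Let $A=\lambda\alpha$ and $B=\lambda\beta$ with $\alpha,\beta\in\Theta$. The identity of $A\vee SB$ factors as
\[
A\vee SB\xrightarrow{\ s\ }(A\vee B)\otimes I\xrightarrow{\ p\ }(A\vee B)\star\bZ\xrightarrow{\ r\ }A\vee SB.
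\]
\end{proposition}

\begin{proof}
Write $w$ for the wedge vertex of both wedges. Let $s$ be $i_0$ on $A$. On $SB$ let it be given by the homotopy
\[
i_0k_B+\chi+i_1l_B:\quad i_0(w)\Rightarrow i_0\Rightarrow i_1\Rightarrow i_1(\top_B)
\]
of maps $B\to(A\vee B)\otimes I$. The two definitions agree on $w$. Let $r$ be given by the homotopy
\[
l_A\pi_A+\sigma\pi_B:\quad\pi_A\Rightarrow w\Rightarrow u_1
\]
of maps $A\vee B\to A\vee SB$.

The composite $rps$ fixes $A$ and $u_1$. For $b\in B$ we have
\[
rps(\sigma b)=\pi_A(k_Bb)+\bigl(\epsilon(b)\,l_A(w)+\sigma b\bigr)+\epsilon(l_Bb)\,u_1.
\]
The first and last terms vanish, since $k_Bb$ and $l_Bb$ are chains of $B$ of positive degree. As $w=\top_A$, the chain $l_A(w)$ is a positive cycle, so it vanishes by Lemma~\ref{lem:cycles}. Thus $rps(\sigma b)=\sigma b$.
\end{proof}

\begin{theorem}\label{thm:dense}
An object of $\Theta$ built with $n$ suspensions is a retract of $\square^n$ and of $\bDelta^n$. The oriented cubes and the orientals are both dense in $\Cat$.
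\end{theorem}

\begin{proof}
For $n=0$ all three objects are the point. For $n>0$ the object has the form $\alpha\vee S\beta$, and $\alpha\vee\beta$ is built with $n-1$ suspensions. The cylinder and the cone are functors, so they preserve retracts. The first claim follows for complexes from Proposition~\ref{prop:step} by induction, and we then apply $\nu$.

Let $\mO$ be either family, and let $\overline{\mO}\supset\Theta$ be its closure under retracts. The identity of $\Cat$ is left Kan extended from $\Theta$, hence also from $\overline{\mO}$ by transitivity \cite[Proposition 4.3.2.8]{HTT}. So $\overline{\mO}$ is dense. The restriction $\mP(\overline{\mO})\to\mP(\mO)$ is an equivalence \cite[\S5.1.4]{HTT}, so $\mO$ is dense.
\end{proof}

\subsection{Orientals are retracts of cubes}

\begin{proposition}\label{prop:simplexcube}
For every $n\geq0$, the oriental $\bDelta^n$ is a retract of $\square^n$.
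\end{proposition}

\begin{proof}
The complex $A$ of an oriental has a homotopy $l:\id\Rightarrow\top$ to its last vertex. On $\bZ$ take $l=0$. On a cone $A'\star\bZ$ take $l(a)=\chi a$ and $l(\chi a)=l(v)=0$ for $a\in A'$. Then $(\delta l)(a)=\epsilon(a)v-a$, $(\delta l)(\chi a)=-\chi a$ and $(\delta l)(v)=0$, as required.

The homotopy $\chi+i_1l:i_0\Rightarrow i_1(\top)$ defines a map $A\star\bZ\to A\otimes I$. It is a section of $p$, because $pi_1$ vanishes in positive degrees. So if $A$ is a retract of $I^{\otimes n}$, then $A\star\bZ$ is a retract of $I^{\otimes(n+1)}$.
\end{proof}

\section{$\infty$-Categories as sheaves on polytopes}

\subsection{The oriented Street--Roberts conjecture}\label{sec:nerve}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Cat$ is cocomplete, $\N$ has a left adjoint $L$. Density says that $\N$ is fully faithful, so $L\N\simeq\id$.

\smallskip
\emph{Nerves are local.} By adjunction it suffices to show that the colimit-preserving functor $L$ inverts the three families of maps. It inverts (1) by (P2), and it inverts (3) because $L\N\simeq\id$. By \eqref{eq:sphere} and induction on $n$, it inverts $\partial\N(\bD^n)\to\N(\partial\bD^n)$. It therefore sends (2) to
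\[
\bD^n\amalg_{\partial\bD^n}\partial\mO^n\to\mO^n.
\]
The $n$-category $\mO^n$ is directed by Lemma~\ref{lem:cycles}. It has exactly one non-identity $n$-cell by (P1) and Remark~\ref{rem:directed}. So this map is an equivalence by Proposition~\ref{prop:top}.

\smallskip
\emph{Local presheaves are nerves.} Let $X\in\mP(\mO)$ be local, and define a presheaf on $\Cat$ by
\[
\widehat X(A)=\Map_{\mP(\mO)}(\N(A),X).
\]
The Yoneda lemma gives $\widehat X|_{\mO}\simeq X$. By (3), the restriction $C:=\widehat X|_\Theta$ is a Segal presheaf, that is, an $\infty$-category. A point of $\widehat X(A)$ is a transformation $\Map(-,A)\to\widehat X$, and its restriction to $\Theta$ is a functor $A\to C$. This defines a natural transformation
\[
\eta:\widehat X\to\Map(-,C).
\]
By the Yoneda lemma, $\eta$ is an equivalence on $\Theta$, and in particular on the disks.

For any presheaf $F$ on $\Cat$, put $M_0F=\ast$ and $M_{n+1}F=F(\bD^n)\times_{M_nF}F(\bD^n)$. There are comparison maps, natural in $F$,
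\[
F(\partial\mO^n)\to\lim_{\mO^m\rightarrowtail\mO^n,\ m<n}F(\mO^m),
\qquad
F(\mO^n)\to F(\bD^n)\times_{M_nF}F(\partial\mO^n).
\]
For $F=\widehat X$ they are equivalences, because $X$ is local for (1) and (2). For $F=\Map(-,C)\simeq\widehat{\N(C)}$ they are equivalences, because nerves are local.

Suppose that $\eta$ is an equivalence at $\mO^m$ for all $m<n$. The first comparison shows that it is an equivalence at $\partial\mO^n$. Since $M_nF$ is built from the values of $F$ on disks, the second shows that it is an equivalence at $\mO^n$. By induction, $\eta$ restricts to an equivalence $X\simeq\N(C)$.

\smallskip
\emph{Univalence.} The fibre of $\Map(SB,C)$ over a pair of objects $(a,b)$ is $\Map(B,\Mor_C(a,b))$. So $C$ is local for a map $Sf$ exactly when all its morphism $\infty$-categories are local for $f$. Hence $C$ is univalent exactly when it is local for all the maps $S^nJ\to\bD^n$. Since $\N$ is fully faithful, this is the stated condition on $\N(C)$.
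\end{proof}

\begin{remark}
The proof does not use (P3), and it uses the Steiner condition only through Lemma~\ref{lem:cycles}.
\end{remark}

\subsection{The simplicial and cubical nerves}

It remains to check that the orientals and the cubes satisfy the axioms. For (P2) we use the following case of Campion's pasting theorem. He proves it in the non-univalent setting for torsion-free complexes, which include the Steiner complexes.

\begin{theorem}[{\cite[Theorem B]{CampionPasting}}]\label{thm:pasting}
Let $A$ be a Steiner complex with finite basis, concentrated in degrees at most $m$. Then $\nu A$ is the pushout in $\Cat$ of
\[
\iota_{m-1}\nu A\leftarrow\coprod\partial\bD^m\to\coprod\bD^m,
\]
where the coproducts run over the atoms of dimension $m$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Density and the retractions are Theorem~\ref{thm:dense} and Proposition~\ref{prop:simplexcube}. Let $Q=\mO^n$ be $\bDelta^n$ or $\square^n$. By construction its atoms and their incidences are those of the faces of the simplex or the cube, which is (P3). Axiom (P1) is classical, and we include a proof as Lemma~\ref{lem:unique}.

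We prove (P2). A downward closed set $K$ of non-empty faces spans a Steiner $\infty$-category $Q_K\subset Q$. The faces of a single face $F$ span $Q_F\cong\mO^{\dim F}$. An atomic inclusion $\mO^m\rightarrowtail Q$ sends the top basis element to a face $F$ and commutes with $d$, so it is an isomorphism onto $Q_F$. The indexing category in (P2) is therefore equivalent to the poset of proper faces.

So it suffices to show that
\[
c(K):=\colim_{F\in K}Q_F\to Q_K
\]
is an equivalence for every $K$. This holds for $K=\emptyset$, and we use induction on the dimension $m$ of $K$. Let $K'\subset K$ consist of the faces of smaller dimension. The nerve of the poset $K$ is obtained from that of $K'$ by attaching, for each $m$-face $F$, a cone on the poset $\partial F$ of its proper faces. Hence $c(K)$ is the pushout of
\[
c(K')\leftarrow\coprod_Fc(\partial F)\to\coprod_FQ_F.
\]
By induction $c(K')\simeq\iota_{m-1}Q_K$ and $c(\partial F)\simeq\partial Q_F$. By Proposition~\ref{prop:top}, this pushout attaches to $\iota_{m-1}Q_K$ one $m$-disk along the boundary of each $m$-dimensional atom. By Theorem~\ref{thm:pasting} the result is $Q_K$.
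\end{proof}

\begin{corollary}
Theorem~\ref{thm:main} applies to the orientals and to the oriented cubes. In both cases, the source of the boundary decomposition is the coequalizer, in presheaves of sets, of
\[
\coprod_{\text{faces of codimension }2}\N(\mO^{n-2})\ \rightrightarrows\ \coprod_{\text{facets}}\N(\mO^{n-1}).
\]
\end{corollary}

\begin{proof}
A non-empty intersection of faces is a face. So the poset of proper faces through which a given functor $\mO^m\to\mO^n$ factors is empty or has a least element. The colimit in (1) is therefore the union of the nerves of the facets. Two distinct facets of a simplex or a cube are disjoint or meet in a face of codimension two, so this union is the stated coequalizer.
\end{proof}

\begin{remark}
This recovers the two corollaries in \cite[\S1.5]{GH}. The coequalizer has to be formed in sets. If it were formed in spaces, then for $\bDelta^3$ the boundary decomposition would induce on classifying spaces a map from the complete graph on four vertices to the $2$-sphere, so $L$ could not invert it.
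\end{remark}

\appendix

\section{Chain models of the top cell}

\subsection{Uniqueness for cubes and orientals}

\begin{lemma}\label{lem:unique}
Each of $\square^n$ and $\bDelta^n$ has exactly one non-identity $n$-cell.
\end{lemma}

\begin{proof}
The top atom is such a cell. Since $\bDelta^n$ is a retract of $\square^n$, it suffices to prove uniqueness for cubes. The case $n=0$ is clear. Assume uniqueness for $\square^n=\nu A$, and let $x$ be a non-identity $(n+1)$-cell of $\nu(A\otimes I)$. Write $x_j^\alpha=i_0u_j^\alpha+\chi y_{j-1}^\alpha+i_1v_j^\alpha$ for $\alpha=\pm$. The equations for $x$ become
\[
dy_{j+1}^\alpha=y_j^+-y_j^-,\qquad
du_{j+1}^\alpha-(-1)^jy_j^\alpha=u_j^+-u_j^-,\qquad
dv_{j+1}^\alpha+(-1)^jy_j^\alpha=v_j^+-v_j^-.
\]
Thus $\epsilon y_0^\alpha=\epsilon u_0^--\epsilon u_0^+=\epsilon v_0^+-\epsilon v_0^-$, and this number is $0$ or $1$. If it were $0$, then $y_0^\pm=0$, and Lemma~\ref{lem:cycles} would give $y_j^\pm=0$ for each $j$ in turn, contradicting $x_{n+1}\neq0$. So $u_0^+=v_0^-=0$, and $y$ is the unique non-identity $n$-cell of $\nu A$.

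Uniqueness of $y$ has the following consequence, for either sign $\beta$.
\begin{quote}
$(\ast)$ If $z$ is a positive $(j+1)$-chain of $A$ and $y_j^\beta+\beta\,dz$ is positive, then $z=0$.
\end{quote}
For $j\geq n$ this holds for degree reasons. For $j<n$, adding $z$ to both $y_{j+1}^\pm$ and $\beta\,dz$ to $y_j^\beta$ gives a non-identity $n$-cell, which must be $y$.

Now put $\beta=(-1)^j$ and suppose that $u_j^\beta=v_j^{-\beta}=0$, as we have shown for $j=0$. The equations give
\[
u_j^{-\beta}=y_j^{-\beta}-\beta\,du_{j+1}^{-\beta},\qquad
v_j^\beta=y_j^\beta+\beta\,dv_{j+1}^\beta.
\]
By $(\ast)$ we get $u_{j+1}^{-\beta}=v_{j+1}^\beta=0$, which is the hypothesis for $j+1$. It follows that $u_j^{-\beta}=y_j^{-\beta}$ and $v_j^\beta=y_j^\beta$. So $y$ determines $x$.
\end{proof}

\end{document}
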